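\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\pa{\partial}
\def\ep{\epsilon}
\def\Bb{{\bar B}}
\def\Q{{\mathcal Q}}
\def\A{{\mathcal A}}
\def\Rr{{\mathcal R}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Fixed angle scattering with two plane waves: optimal time, rough potentials and small apertures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rakesh and Salo proved that two opposite plane waves, observed up to a time $T>6$, determine a smooth potential in the unit ball with Lipschitz stability. We find the exact observation time. The corresponding far field data determine the potential if and only if $T\geq 1$. They are bi-Lipschitz equivalent to the potential in $L^2$ if and only if $T>1$, or $T=1$ and the dimension is odd. The potentials need only be square integrable in dimensions two and three, and in $H^{(n-3)/2}$ in dimension $n\geq4$. For uniqueness it is enough to observe each wave in an arbitrarily small forward cone. The proofs use a Carleman estimate for the derivative along the wave front.
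\end{abstract}

\tableofcontents

\section{Introduction}

In fixed angle inverse scattering, a potential is to be recovered from its response to a single plane wave. Both the unknown and the data are functions of $n$ variables, so there is no redundancy to exploit. The strongest published global result we know for general potentials is due to Rakesh and Salo \cite{RS20a}, and uses two plane waves travelling in opposite directions.

In this article we determine exactly how long these two waves must be observed, remove the smoothness hypothesis in the physical dimensions, and identify a norm in which the data are equivalent to the potential. We do not settle the problem with one plane wave and no symmetry.

\subsection{The far field problem}

Let $n\geq2$. We write $x=(y,z)\in\R^{n-1}\times\R$, $e=(0,\dots,0,1)$ and $\Box=\pa_t^2-\Delta$. The open unit ball is $B$ and the unit sphere is $S$. Put
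\[
m=\frac{n-1}{2},\qquad a=\max\Big(0,\frac{n-3}{2}\Big),
\]
and, for $M>0$, let $\Q_M$ be the set of complex valued $q\in H^a(\R^n)$ with support in $\Bb$ and $\|q\|_{H^a}\leq M$. For $n=2,3$ this is a ball in $L^2(B)$. The incoming waves $\delta(t\mp z)$ generate scattered waves $u^\pm$ with
\begin{equation}\label{eq:ivp}
(\Box+q)u^\pm=-q\,\delta(t\mp z),\qquad u^\pm=0\ \text{ for } t<-1 .
\end{equation}

\begin{prop}\label{prop:forward}
Let $q\in\Q_M$. For all large $\kappa$, \eqref{eq:ivp} has exactly one solution supported in $t\geq\pm z$ with $e^{-\kappa t}u^\pm\in L^2(\R^{n+1})$ and
$\int_0^\infty\|(e^{-\kappa t}qu^\pm)(x,s\pm z)\|_{L^2_x}\,ds<\infty$.
It is independent of $\kappa$, and is the usual solution when $q$ is smooth. The far field pattern
\[
\alpha_q^\pm(\sigma,\theta):=\lim_{r\to\infty}r^m\,\pa_tu^\pm(r\theta,r+\sigma),\qquad \sigma\in\R,\ \theta\in S,
\]
exists in the sense of distributions.
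\end{prop}

The values of $u^\pm$ on $S$ up to time $T$ determine $\alpha^\pm_q$ for $\sigma<T-1$. Accordingly we define
\[
\|\alpha\|_{T,\pm}^2:=\int_{S\setminus\{\pm e\}}\int_{-\infty}^{T-1}|\theta\mp e|^2\,|\alpha(\sigma,\theta)|^2\,d\sigma\,d\theta .
\]

We recall what is known. Let $\Sigma_\pm=\{(x,t):x\in S,\ \pm z\leq t\leq T\}$, and let $w^\pm$ be the difference of the scattered waves of $q_1$ and $q_2$. Theorem 1.2 of \cite{RS20a} states that for smooth $q_1,q_2$ supported in $\Bb$ and $T>6$,
\begin{equation}\label{eq:RS}
\|q_1-q_2\|_{L^2}\leq C\Big(\sum_\pm\|w^\pm\|_{H^1(\Sigma_\pm)}+\|w^+\|_{H^1(\Sigma_+\cap\{t=z\})}\Big),
\end{equation}
where $C$ depends on $T$ and the $C^{n+4}$ norms of the potentials. Under the same a priori bound, \cite{RS20b} treats one wave when $q_1-q_2$ is almost symmetric ($T>6$) or horizontally controlled ($T>3$). The method has been extended to first order terms \cite{MPS20}, Riemannian backgrounds \cite{MS20} and Lorentzian manifolds \cite{FO26}. Other methods give generic uniqueness \cite{St92}, recovery of singularities \cite{Ru01}, and recovery of a convex support under a sign condition \cite{HZZZ26}. For rough potentials in three dimensions, \cite{BC20} proves uniqueness when the potentials are small in $H^\beta$ for some $\beta>0$.

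Our main result covers every observation time.

\begin{theorem}[Optimal time]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(a)] Suppose $T>1$, or $T=1$ and $n$ is odd. There is a $C=C(n,M,T)$ such that for all $q_1,q_2\in\Q_M$,
\begin{equation}\label{eq:main}
C^{-1}\|q_1-q_2\|_{L^2}\leq\sum_\pm\|\alpha^\pm_{q_1}-\alpha^\pm_{q_2}\|_{T,\pm}\leq C\|q_1-q_2\|_{L^2}.
\end{equation}
\item[(b)] If $T=1$ and $n$ is even, the data $\alpha_q^\pm|_{\sigma<T-1}$ determine $q\in\Q_M$, but the lower bound in \eqref{eq:main} fails for every $M$ and $C$.
\item[(c)] If $T<1$, these data do not determine $q$.
\end{enumerate}
The counterexamples in (b) and (c) are smooth and real valued.
\end{theorem}

Uniqueness requires only a small part of the data. For $\ep>0$ let $\Theta_\pm=\{\theta\in S:0<|\theta\mp e|<\ep\}$.

\begin{theorem}[Small apertures]\label{thm:aperture}
Let $\ep>0$ and $q_1,q_2\in\Q_M$. If $\alpha^\pm_{q_1}=\alpha^\pm_{q_2}$ on $(-\infty,0)\times\Theta_\pm$ for both signs, then $q_1=q_2$. Further, for $T>3$,
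\begin{equation}\label{eq:aperture}
\|q_1-q_2\|_{L^2}\leq C(n,M,T,\ep)\Big(\|\alpha^+_{q_1}-\alpha^+_{q_2}\|_{T,+}+\|1_{\Theta_-}(\alpha^-_{q_1}-\alpha^-_{q_2})\|_{1,-}\Big).
\end{equation}
\end{theorem}

As in \cite{RS20a,RS20b}, a symmetry can replace the second wave.

\begin{cor}[One wave]\label{cor:sym}
Let $O$ be an orthogonal matrix with $Oe=-e$. Among potentials with $q\circ O=q$, Theorem \ref{thm:main}(a) and the uniqueness statement in Theorem \ref{thm:aperture} hold with $\alpha^+$ alone.
\end{cor}

The stability constants come from a compactness argument and are not explicit. We do not claim that the exponent $a$ is optimal for $n\geq4$.

\subsection{The boundary measurement problem}

\begin{cor}[Boundary data]\label{cor:bdry}
Let $q_1,q_2\in\Q_M$ be smooth.
\begin{enumerate}
\item[(a)] For $T$ and $C$ as in Theorem \ref{thm:main}(a),
\begin{equation}\label{eq:bdry}
\|q_1-q_2\|_{L^2}\leq C\sum_\pm\|\nabla w^\pm\pm e\,\pa_tw^\pm\|_{L^2(\Sigma_\pm)} .
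\end{equation}
\item[(b)] Let $T=1$ and $\ep>0$. If $w^\pm=0$ on $\Sigma_\pm\cap\{t\mp z<\ep\}$ for both signs, then $q_1=q_2$. For $T<1$ uniqueness fails, even with all of $\Sigma_\pm$.
\end{enumerate}
\end{cor}

Thus each receiver needs to record only for an arbitrarily short time after the front passes. Lemma 3.3 of \cite{RS20a} bounds $\|\pa_\nu w^\pm\|_{L^2(\Sigma_\pm)}$ by a constant times the right hand side of \eqref{eq:RS} whenever $T>1$. So \eqref{eq:bdry} gives \eqref{eq:RS} for every $T>1$, with $H^a$ in place of $C^{n+4}$. (Here we read the last norm in \eqref{eq:RS} in the coordinates $y$, that is, as $\|\int(q_1-q_2)\,dz\|_{H^1(\R^{n-1})}$, since this is what the proof of that lemma supplies. The distinction matters only near the equator of $S$.)

Several ideas in the proofs come from earlier work. Joining the two waves across a characteristic plane is the idea of \cite{RS20a}, which builds on Bukhgeim and Klibanov \cite{BK81}. Stefanov and Uhlmann \cite{SU13} obtained sharp times in a problem with non-zero initial data by combining Tataru's theorem \cite{Ta95} with a local argument at a convex surface, and we follow that plan. The use of the restriction theorem for Born series goes back to \cite{Ru01}. The role of parity at $T=1$ parallels the exterior energy results in \cite{DKM12,CKS14}.

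Our waves need not have finite energy, so the Carleman estimate used in \cite{RS20a} does not apply. We replace it by Lemma \ref{lem:carl}, which controls only the derivative $\pa_t+\pa_z$. Its proof borrows two devices from the Schr\"odinger equation: the choice of time direction frequency by frequency \cite{KPV03}, and the averaging of linear weights \cite{EKPV08}.

Below, $\|\cdot\|$ is the $L^2$ norm, $\la\xi\ra=(1+|\xi|^2)^{1/2}$ and $\hat f(\zeta)=\int e^{-ix\cdot\zeta}f\,dx$. For $\zeta=(\zeta',\zeta_n)\in\C^n$, the product $\zeta\cdot\zeta$ is bilinear and $|\zeta|$ is the Hermitian norm.

\section{Proofs for the two plane wave problem}

\subsection{The main proposition}

We describe the objects attached to the direction $e$. Those for $-e$ are obtained by reflection in $z$, and we add superscripts $\pm$ when both occur. In the variables $(x,s)$, with $s=t-z$, the wave operator becomes
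\[
P=2\pa_s\pa_z-\Delta .
\]
For $\kappa\geq1$, let $X^b$ be the space of sources $F=g(x)\delta(s)+F_0(x,s)$, supported in $\Bb\times[0,\infty)$, with
\[
\|F\|_{X^b}:=\|e^{-\kappa z}g\|_{H^b}+\int_0^\infty\|e^{-\kappa t}F_0(\cdot,s)\|_{H^b}\,ds<\infty .
\]
Let $G$ be convolution with the forward fundamental solution of $\Box$. By Lemma \ref{lem:G}, for $f(x)$ supported in $\Bb$,
\begin{equation}\label{eq:G}
\|fGF\|_{X^{a_3}}\leq C_0\,\kappa^{-1/2}\|f\|_{H^{a_1}}\|F\|_{X^{a_2}},
\end{equation}
where $C_0=C_0(n)$ and
\begin{equation}\label{eq:triples}
(a_1,a_2,a_3)\in\{(a,a,a),\ (a,0,0),\ (0,a,0)\}.
\end{equation}
Fix $\kappa\geq\max(1,4C_0^2M^2)$. For $q,q_1,q_2\in\Q_M$ and $p\in L^2(B)$, the equations
\begin{equation}\label{eq:Psi}
\Phi_q=-q\,\delta(s)-qG\Phi_q,\qquad \Psi=-p\,\delta(s)-pG\Phi_{q_2}-q_1G\Psi
\end{equation}
have unique solutions $\Phi_q\in X^a$ and $\Psi\in X^0$, given by Neumann series which converge uniformly on $\Q_M$. Moreover $\|\Phi_q\|_{X^a}\leq C$ and $\|\Psi\|_{X^0}\leq C\|p\|$. If $p=q_1-q_2$ then $\Psi=\Phi_{q_1}-\Phi_{q_2}$.

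For $F\in X^0$ define
\[
\Rr F(\sigma,\theta)=\int F(x,\sigma+(\theta-e)\cdot x)\,dx,\qquad \A F=c_n\,\pa_\sigma^m\Rr F,\qquad c_n=\tfrac12(2\pi)^{-m}.
\]
These are distributions in $\sigma$ supported in $[-2,\infty)$. For even $n$, $\pa_\sigma^m$ is the causal (Riemann--Liouville) derivative, whose inverse is convolution with $\sigma_+^{m-1}/\Gamma(m)$. We show in subsection \ref{sub:forward} that $u^+=G\Phi_q$ and $\alpha^+_q=\A\Phi_q$. Hence the linear operators $L^\pm_{q_1,q_2}\,p:=\A^\pm\Psi^\pm$ satisfy
\begin{equation}\label{eq:L}
\alpha^\pm_{q_1}-\alpha^\pm_{q_2}=L^\pm_{q_1,q_2}(q_1-q_2).
\end{equation}

\begin{prop}\label{prop:main}
Let $q_1,q_2\in\Q_M$, $p\in L^2(B)$ and $\ep>0$. If $L^\pm_{q_1,q_2}\,p=0$ on $(-\infty,0)\times\Theta_\pm$ for both signs, then $p=0$.
\end{prop}

Note that $p$ need not equal $q_1-q_2$. The proof is in subsection \ref{sub:main}.

\subsection{Proofs of Theorems \ref{thm:main}, \ref{thm:aperture} and Corollary \ref{cor:sym}}

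The uniqueness statements follow from \eqref{eq:L} and Proposition \ref{prop:main}. The upper bound in \eqref{eq:main} follows from $\|\Psi\|_{X^0}\leq C\|p\|$ and Lemma \ref{lem:free}(a).

Suppose the lower bound in Theorem \ref{thm:main}(a) fails. By \eqref{eq:L} there are $q_1^l,q_2^l\in\Q_M$ and $p^l\in L^2(B)$ with
\[
\|p^l\|=1,\qquad \|L^\pm_{q_1^l,q_2^l}\,p^l\|_{T,\pm}\to0\quad\text{as } l\to\infty .
\]
Pass to a subsequence with weak limits $q_1,q_2\in\Q_M$ and $p\in L^2(B)$. By Lemma \ref{lem:compact}, $(L^\pm_{q_1^l,q_2^l}-L^\pm_{0,0})p^l$ converges in norm to $(L^\pm_{q_1,q_2}-L^\pm_{0,0})p$. Hence $L^\pm_{0,0}\,p^l$ converges in norm, and Lemma \ref{lem:free}(b) shows that $p^l$ is a Cauchy sequence in $L^2$. So $\|p\|=1$ and $L^\pm_{q_1,q_2}\,p=0$ for $\sigma<T-1$, contradicting Proposition \ref{prop:main}. The same argument proves \eqref{eq:aperture}, because for $T>3$ Lemma \ref{lem:free}(b) needs only $L^+_{0,0}$.

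Let $p\in C_c^\infty(B)$ be real, take $q_1=cp$, $q_2=0$ and let $c\to0$. By \eqref{eq:G}, $L^\pm_{cp,0}\,p\to L^\pm_{0,0}\,p$. So the lower bound in \eqref{eq:main} implies the same bound for $L^\pm_{0,0}$, which is false for $T=1$ and $n$ even by Lemma \ref{lem:free}(c). This proves Theorem \ref{thm:main}(b).

If $T<1$ and $q$ is supported in $|x|\leq(1-T)/2$, then $\Rr\Phi_q$ is supported in $\sigma\geq T-1$. So $q$ has the same data as the zero potential, which proves (c).

Finally, $q\circ O=q$ implies $\alpha_q^-(\sigma,O\theta)=\alpha_q^+(\sigma,\theta)$, and $|O\theta+e|=|\theta-e|$. This gives Corollary \ref{cor:sym}.

\subsection{Proof of Corollary \ref{cor:bdry}}

We use the variables $(x,t)$. By \cite[Proposition 1.1]{RS20a}, $w=w^+$ is smooth on $t\geq z$, and $w_t+w_z=0$ on $t=z$ outside $B$. Also $\Box w=0$ outside $\Bb$, so we may treat the real and imaginary parts separately. Put $Y=\nabla w+e\,w_t$ and $V=2Y_nY-|Y|^2e$. Then
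\[
2Y_n\Box w=\pa_t|Y|^2-\nabla\cdot V,\qquad |V|=|Y|^2,\qquad |Y|^2+V_n=2Y_n^2 .
\]
Integrate the first identity over $\{|x|>1,\ z<t<|x|+T-1,\ t<t_1\}$, with $t_1>T$. The flux through $t=z$ vanishes, and the outward flux through the cone is non-negative. Hence
\[
\int_{|x|>t_1-T+1,\ z<t_1}|Y(x,t_1)|^2\,dx\leq\int_{\Sigma_+}|Y|^2 .
\]
Write $x=r\theta$ with $r=t_1-\sigma$. By \eqref{eq:limit} below, $r^mY\to(e-\theta)(\alpha^+_{q_1}-\alpha^+_{q_2})$ as $t_1\to\infty$, in the sense of distributions on $\theta\neq e$. Weak lower semicontinuity gives $\|\alpha^+_{q_1}-\alpha^+_{q_2}\|_{T,+}\leq\|Y\|_{L^2(\Sigma_+)}$. The same holds for $w^-$, so (a) follows from \eqref{eq:main}.

In (b), $w^\pm(x',t)=0$ for $x'\in S$ and $t<\min(1,\pm z'+\ep)$. We have $|r\theta-x'|\geq r-\theta\cdot x'$. So finite speed of propagation for the exterior Dirichlet problem gives $w^\pm(r\theta,r+\sigma)=0$ when $r>1$ and $\sigma<\min(0,\ep-|\theta\mp e|)$. Now apply Theorem \ref{thm:aperture}. For $T<1$, the wave scattered by a potential supported in $|x|<(1-T)/2$ does not reach $S$ by time $T$.

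\subsection{Proof of Proposition \ref{prop:main}}\label{sub:main}

Let $K=\supp p$ and $w^\pm=G\Psi^\pm$. By \eqref{eq:Psi}, $(\Box+q_1)w^\pm=0$ outside $K\times\R$.

\medskip\noindent\emph{Step 1.} In the variables $(x,t)$, we claim that $w^\pm$ vanishes on the open set
\begin{equation}\label{eq:vanish}
\{(x,t):\text{ for some }\theta\in\Theta_\pm,\ t<x\cdot\theta\text{ and the ray }x+[0,\infty)\theta\text{ misses }K\}.
\end{equation}
It is enough to prove this for $W=\rho*_tw^+$, where $\rho\in C_c^\infty(0,\infty)$. This function is smooth in $t$ with values in $L^2$, has compact support for each $t$, and $q_1W\in L^2_{loc}$. By elliptic regularity it is in $H^2_{loc}$ outside $K\times\R$.

The hypothesis gives $\Rr\Psi=0$ on $(-\infty,0)\times\Theta_+$. Write $Rf(r,\xi)=\int f(x)\delta(r-x\cdot\xi)\,dx$. The Radon transform of $W$ solves a one dimensional wave equation, so for $r>1$
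\[
R(W(\cdot,t))(r,\theta)=\frac12\int_{-\infty}^{t-r}(\rho*\Rr\Psi)(\sigma,\theta)\,d\sigma .
\]
Fix $t$, and put $f=W(\cdot,t)$ and $r_0=\max(1,t)$. Then $Rf=0$ on the open set $\{\xi/|\xi|\in\Theta_+,\ r>r_0|\xi|\}$.

We now use the moment argument of \cite{St82}. We have $\pa_rR(x_jf)=-\pa_{\xi_j}Rf$, and $R(x_jf)=0$ for large $r$. So $R(x_jf)$ vanishes on the same set. By induction, so does the Radon transform of $f$ times any polynomial. Hence $f=0$ on $x\cdot\theta>r_0$ for every $\theta\in\Theta_+$.

Thus, for large $r$, the first arrival time of $W$ at $x+r\theta$ is at least $x\cdot\theta+r$. If the ray misses $K$, Lemma \ref{lem:uc} shows that the first arrival time at $x$ is at least $x\cdot\theta$. This proves the claim.

\medskip\noindent\emph{Step 2.} Suppose $p\neq0$. After a reflection in $x_1$ if necessary, $\max_Kx_1=4d>0$. Choose $\gamma>0$ so small that
\[
\theta^\pm:=e_1\sin\gamma\pm e\cos\gamma\in\Theta_\pm,\qquad s_1:=d\sin\gamma-2(1-\cos\gamma)>0 .
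\]
On $D=\{|x|<2,\ x_1>d\}$ we have $x\cdot\theta^\pm\mp z\geq s_1$. Put $\beta_0=\min(d/8,\frac14\sin\gamma)$, $\nu=e_1+\beta_0e$ and
\[
\psi(x)=\nu\cdot x+\tfrac12\beta|x|^2,\qquad \psi_*=\max_K\psi,
\]
where $\beta\in(0,\beta_0]$ is small enough for Lemma \ref{lem:carl}. For $|x|\leq2$,
\[
|\psi-x_1|\leq d/2,\qquad \theta^\pm\cdot\nabla\psi>0 .
\]
In particular $\psi_*\geq7d/2$.

From now on we write $w^\pm$ as a function of $x$ and its own delay $s=t\mp z$. After decreasing $s_1$, we have
\begin{equation}\label{eq:zero}
w^\pm(x,s)=0\quad\text{if } x\in D,\ s<s_1,\text{ and either }\psi(x)>\psi_*\text{ or }|x|>3/2 .
\end{equation}
Indeed, if $\psi(x)>\psi_*$, the ray from $x$ in the direction $\theta^\pm$ misses $K$, since $\psi$ increases along it until it leaves $|x|\leq2$. The ray also misses $K$ if $|x|>3/2$ and $x\cdot\theta^\pm\geq0$. In these cases \eqref{eq:vanish} applies. The remaining points lie in the compact set $\{3/2\leq|x|\leq2,\ \pm z\leq0\}$. There $|x-x'|\mp(z-z')$ has a positive lower bound for $x'\in\Bb$, so \eqref{eq:zero} follows from finite speed of propagation.

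Choose smooth functions $\chi_0(s)$, supported in $|s|<s_1$ and equal to $1$ for $|s|\leq s_1/2$, and $\chi_1(x_1)$, supported in $x_1>d$ and equal to $1$ for $x_1\geq2d$. Define
\[
v(x,s)=\chi_0(s)\chi_1(x_1)\big(w^+(x,s)-w^-(x,-s)\big)\quad\text{for } |x|<2,
\]
and $v=0$ elsewhere. By \eqref{eq:zero}, $v$ is supported in $\{|x|\leq3/2,\ \psi\leq\psi_*\}$.

The map $s\to-s$ turns the operator $-2\pa_s\pa_z-\Delta$ for $w^-$ into $P$. So the two terms $p\,\delta(s)$ cancel, and
\begin{equation}\label{eq:v}
(P+q_1)v=-\chi_0\chi_1\,p\,\big(u_2^+(x,s)-u_2^-(x,-s)\big)+F,\qquad u_2^\pm=G\Phi^\pm_{q_2}.
\end{equation}
The commutator term $F$ involves $w^\pm$, $\pa_zw^\pm$ and $\pa_{x_1}w^\pm$, but no $s$ derivative of $w^\pm$, because the cutoffs do not depend on $z$. So $F\in L^1_sL^2_x$ by Lemma \ref{lem:G}. On its support $\psi\leq\psi_*$, and either $|s|\geq s_1/2$ or $\psi\leq5d/2\leq\psi_*-d$. The same lemma shows that $q_1v,\,Pv\in L^1_sL^2_x$, and that $v_z$ is continuous in $s$ with values in $L^2$, with
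\[
v_z(x,0)=-\tfrac12\chi_1p(x).
\]

\medskip\noindent\emph{Step 3.} Let $\phi=\psi-bs^2$ and $h=(b\tau)^{-1/2}$ be as in Lemma \ref{lem:carl}, and put $c=\min(d,bs_1^2/4)<\psi_*$. Then $\phi\leq\psi_*-c$ on $\supp F$. Apply Lemma \ref{lem:carl} to $v$, and estimate the first term on the right of \eqref{eq:v} by Lemma \ref{lem:G}(c) with $f=e^{\tau\psi}\chi_1p$. For large $\tau$ this gives
\[
\|e^{\tau\psi}\chi_1p\|\leq Ch^{1/4}\|e^{\tau\psi}\chi_1p\|+Ce^{\tau(\psi_*-c)},
\]
with $C$ independent of $\tau$. Absorb the first term and let $\tau\to\infty$. We obtain $\chi_1p=0$ where $\psi>\psi_*-c$. But $\chi_1=1$ on that part of $\Bb$, so this contradicts the definition of $\psi_*$. Hence $p=0$.

\subsection{Proof of Proposition \ref{prop:forward}}\label{sub:forward}

A function $u$ in the stated class solves \eqref{eq:ivp} exactly when $u=G\Phi$, where $\Phi\in X^0$ solves the first equation in \eqref{eq:Psi}. So existence and uniqueness follow from \eqref{eq:G} and Lemma \ref{lem:G}(a). The spaces $X^0$ increase with $\kappa$, so the solution is independent of $\kappa$. For smooth $q$ the distributional solution of \eqref{eq:ivp} is unique, so it equals $G\Phi_q$.

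For $t>0$ the forward fundamental solution is $\frac12\pi^{-m}\chi_+^{-m}(t^2-|x|^2)$, where $\chi_+^{b}(\sigma)=\sigma_+^b/\Gamma(b+1)$ is continued analytically in $b$; see \cite[Section 6.2]{Ho90}. Let $(x,t)=(r\theta,r+\sigma)$ with $r\to\infty$. Then
\[
t-t'-|x-x'|\to\sigma-t'+\theta\cdot x',\qquad \frac{t-t'+|x-x'|}{2r}\to1,
\]
locally uniformly with all derivatives in $(\sigma,\theta,x',t')$. This holds whether $r$ or $t$ is used as the large parameter. Since $\chi_+^{-m}$ is homogeneous and convolution with it is $\pa_\sigma^{m-1}$, we get $r^mGF\to c_n\pa_\sigma^{m-1}\Rr F$. Applying this to the derivatives of $F$ gives, in the variables $(x,t)$ and in the sense of distributions,
\begin{equation}\label{eq:limit}
r^m\pa_tGF\to\A F,\qquad r^m\nabla GF\to-\theta\,\A F .
\end{equation}
In particular $\alpha_q^+=\A\Phi_q$.

\section{Lemmas for the two plane wave problem}

\subsection{Weighted fundamental solutions}

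After a Fourier--Laplace transform in $x$, the equation $Pv=F$ reads
\begin{equation}\label{eq:ode}
\pa_s\hat v=\lambda(\zeta)\hat v+\frac{\hat F}{2i\zeta_n},\qquad \lambda(\zeta):=\frac{i\,\zeta\cdot\zeta}{2\zeta_n}.
\end{equation}
With $\omega=\zeta'/\zeta_n$ we have
\begin{equation}\label{eq:grad}
|\nabla\lambda|^2=|\omega|^2+\tfrac14|1-\omega\cdot\omega|^2\geq\tfrac14(1+|\omega\cdot\omega|)^2 .
\end{equation}

\begin{lemma}\label{lem:level}
Let $f$ be a quotient of complex polynomials of degree at most $4$ on $\R^d$. Let $Q$ be a cube of side $N$ and $D\subset\C$ a disc of radius $r$. Then the set $\{\xi\in Q:f(\xi)\in D,\ |\nabla f(\xi)|\geq A\}$ has measure at most $C_dN^{d-1}r/A$.
\end{lemma}

\begin{proof}
At each point of the set, $|\pa_jg|\geq A/\sqrt{2d}$ for some $j$ and some $g\in\{\re f,\im f\}$. On a line parallel to the $j$th axis, $g$ is either constant or takes each value a bounded number of times. By a change of variables, the corresponding part of that line has length at most $Cr/A$. Now use Fubini's theorem.
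\end{proof}

Let $\eta\in\R^n$ and $\mu\in\R$ satisfy
\begin{equation}\label{eq:adm}
|\eta_n|\geq1,\qquad |\eta|+|\mu|\leq\Lambda|\eta_n| .
\end{equation}
For $\xi\in\R^n$ put $\zeta=\xi+i\eta$ and $\ell(\xi)=\lambda(\zeta)+\mu$, so that
\begin{equation}\label{eq:rel}
\re\ell=\mu-\frac{\eta_n}{2}+\frac{\eta_n(|\xi'|^2-|\eta'|^2)-2\xi_n\,\xi'\cdot\eta'}{2|\zeta_n|^2}.
\end{equation}
This is non-zero almost everywhere. Let $E(s)$ be the Fourier multiplier with symbol
\[
\frac{\sgn s}{2i\zeta_n}\,e^{s\ell(\xi)}\,1_{\{s\re\ell(\xi)<0\}} .
\]
Suppose $v$ has compact support and $Pv\in L^1_sL^2_x$. Solving \eqref{eq:ode} forward where $\re\ell<0$ and backward where $\re\ell>0$ gives
\begin{equation}\label{eq:rep}
e^{\eta\cdot x+\mu s}v=E*_s(e^{\eta\cdot x+\mu s}Pv).
\end{equation}
For $j\geq0$, let $E_j$ be the part of $E$ with frequencies in $A_j=\{\xi:2^j\leq|\zeta|/|\zeta_n|<2^{j+1}\}$. For dyadic $N\geq1$, let $g_N$ be the part of $g$ with frequencies in the shell $N\leq\la\xi\ra<2N$.

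\begin{lemma}\label{lem:bil}
Assume \eqref{eq:adm}. Suppose $|\re\ell|\geq2\gamma\geq0$ on $A_j$, and let $u(\cdot,s)=e^{\gamma|s|}E_j(s)g$. The following hold with constants depending only on $n$ and $\Lambda$.
\begin{enumerate}
\item[(a)] $\|u\|_{L^\infty_xL^2_s}\leq C\|g\|_{H^a}$. If $\hat g$ is supported in a cube of side $N'$ and in $\la\xi\ra\geq N$, then $\|u\|_{L^\infty_xL^2_s}\leq C(N')^mN^{-1}\|g\|$.
\item[(b)] $\|fu\|_{L^2_sH^{a_3}}\leq C\|f\|_{H^{a_1}}\|g\|_{H^{a_2}}$ for the triples \eqref{eq:triples}.
\item[(c)] For the same triples and any interval with $|I|\leq1$,
$\int_I\|fE(s)g\|\,ds\leq C|I|^{1/4}\|f\|_{H^{a_1}}\|g\|_{H^{a_2}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We treat $s>0$, the other half line being symmetric. Carleson's embedding theorem \cite{Ca62} says that if a measure $\mathfrak m$ on $\re w<0$ gives mass at most $Ar$ to every disc of radius $r$, then
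\[
\int\Big|\int_0^\infty e^{sw}\varphi(s)\,ds\Big|^2d\mathfrak m(w)\leq CA\|\varphi\|^2 .
\]
Pair $u(x,\cdot)$ with $\varphi$ and apply the Cauchy--Schwarz inequality in $\xi$. We get $\|u(x,\cdot)\|\leq CA^{1/2}\|g\|_{H^b}$, provided that
\begin{equation}\label{eq:carleson}
\int_{A_j\cap\,\supp\hat g\,\cap\,\ell^{-1}(D)}\la\xi\ra^{-2b}\,|\zeta_n|^{-2}\,d\xi\leq Ar
\end{equation}
for every disc $D$ of radius $r$.

Since $|\zeta'\cdot\zeta'|\geq|\zeta'|^2-2|\eta'|^2\geq|\zeta'|^2-2\Lambda^2|\zeta_n|^2$, \eqref{eq:grad} gives $|\nabla\ell|\geq c\,4^j$ on $A_j$. On that set $|\zeta_n|^{-2}\leq4^{j+1}|\zeta|^{-2}$. So, by Lemma \ref{lem:level}, for a cube $Q$ of side $N'$,
\begin{equation}\label{eq:cube}
\int_{A_j\cap Q\cap\{\la\xi\ra\geq N\}\cap\,\ell^{-1}(D)}|\zeta_n|^{-2}\,d\xi\leq\frac{C(N')^{n-1}r}{\max(N,|\eta|)^2}.
\end{equation}
This proves the second assertion.

For the first assertion take $b=a$. Since $n-1-2a\leq2$, the $N$th shell contributes at most $CrN^2/\max(N,|\eta|)^2$ to \eqref{eq:carleson}. The shells with $N\leq C_1|\eta|$ therefore contribute $Cr$ in total. If $C_1$ is large, $|\ell|$ is comparable to $2^jN$ on the part of $A_j$ in any other shell. Taking $r$ of that size in \eqref{eq:cube}, we see that the whole mass of such a shell is at most $C2^jN$. If the centre of $D$ has modulus at least $2r$, only a bounded number of these shells contribute, each at most $Cr$. Otherwise only those with $2^jN\leq Cr$ contribute, and their masses sum to at most $Cr$. So \eqref{eq:carleson} holds with $A=C$.

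(b) The case $(0,a,0)$ follows from (a), and this is everything if $a=0$. Let $a>0$, so that $m=a+1$. We claim that
\begin{equation}\label{eq:dyadic}
\|f_{N'}u_N\|_{L^2_{x,s}}\leq C\min\big(N'/N,\ (N/N')^a\big)\,(N')^a\|f_{N'}\|\,\|g_N\| .
\end{equation}
For $N'\geq N$ use (a) with a cube of side $4N$. For $N'<N$, split $\hat g_N$ into cubes of side $N'$ and use (a) for each piece. The resulting products with $f_{N'}$ have boundedly overlapping frequency supports, which gives \eqref{eq:dyadic}.

Schur's test applied to \eqref{eq:dyadic} gives the case $(a,0,0)$. It also bounds the terms with $N'<8N$ in the case $(a,a,a)$, since these have frequencies $O(N)$. The remaining terms $f_{N'}\sum_{N\leq N'/8}u_N$ have frequencies comparable to $N'$, so they are almost orthogonal. By (a), their $L^2$ norms are at most $C\|f_{N'}\|\,\|g\|_{H^a}$.

(c) By \eqref{eq:rel}, $\re\ell=\frac12\eta_n|\zeta|^2/|\zeta_n|^2+O(2^j|\eta_n|)$ on $A_j$. So we may take $\gamma=c\,4^j$ for $j\geq j_0(\Lambda)$, and $\gamma=0$ for any $j$. By (b) and the Cauchy--Schwarz inequality, $E_j$ contributes a factor $C\min(|I|^{1/2},2^{-j})\leq C|I|^{1/4}2^{-j/2}$. Now sum over $j$.
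\end{proof}

\begin{lemma}\label{lem:G}
Let $\kappa\geq1$, and let $E$ correspond to $(\eta,\mu)=(-\kappa e,-\kappa)$. Let $F=g\delta(s)+F_0\in X^0$ and $w=GF$.
\begin{enumerate}
\item[(a)] $e^{-\kappa t}w=E*_s(e^{-\kappa t}F)\in L^2_sH^1_x$. Also $e^{-\kappa t}w_z\in C([0,\infty);L^2)$ and $w_z|_{s=0+}=g/2$.
\item[(b)] The estimate \eqref{eq:G} holds. It gains a factor $2^{-J}$ if $E$ is replaced by $\sum_{j>J}E_j$.
\item[(c)] If $F\in X^a$ and $|I|\leq1$, then $\int_I\|e^{-\kappa t}fw\|\,ds\leq C|I|^{1/4}\|f\|\,\|F\|_{X^a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $\Lambda=2$, $e^{\eta\cdot x+\mu s}=e^{-\kappa t}$ and $\re\ell=-\kappa|\zeta|^2/(2|\zeta_n|^2)$. So $E(s)=0$ for $s<0$, and
\begin{equation}\label{eq:smoothing}
\int_0^\infty\Big|\frac{e^{s\ell}}{2\zeta_n}\Big|^2ds=\frac{1}{4\kappa|\zeta|^2}.
\end{equation}
Hence $E*_s(e^{-\kappa t}F)\in L^2_sH^1_x$. In the variables $(x,t)$, this function and $e^{-\kappa t}w$ are tempered solutions of the same equation for $(\pa_t+\kappa)^2-\Delta$. The symbol of this operator is bounded away from zero, so they are equal. The symbol of $e^{-\kappa z}\pa_ze^{\kappa z}$ is $i\zeta_n$, and $e^{s\ell}$ defines a strongly continuous contraction semigroup. This gives the rest of (a).

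For (b), take $\gamma=4^{j-1}\kappa$ in Lemma \ref{lem:bil}(b). The Cauchy--Schwarz inequality gives
\[
\|fE_j(s)g\|_{L^1_sH^{a_3}}\leq C2^{-j}\kappa^{-1/2}\|f\|_{H^{a_1}}\|g\|_{H^{a_2}} .
\]
Sum over $j$ and apply Minkowski's inequality to the convolution. Part (c) follows in the same way from Lemma \ref{lem:bil}(c).
\end{proof}

\subsection{The Carleman estimate}

\begin{lemma}\label{lem:carl}
Let $\nu\in\R^n$ with $\nu_n\neq0$, and let $q\in H^a$. For every $\beta>0$ which is small enough, depending on $\nu$, there is a $b\in(0,1]$ with the following property. Put
\[
\psi=\nu\cdot x+\tfrac12\beta|x|^2,\qquad \phi=\psi-bs^2,\qquad h=(b\tau)^{-1/2}.
\]
Suppose $v\in L^2$ is supported in $\{|x|\leq2,\ |s|\leq1\}$, with $v_z\in C_sL^2_x$ and $Pv,\,qv\in L^1_sL^2_x$. Then for large $\tau$
\[
\sup_s\|e^{\tau\phi}v_z(\cdot,s)\|\leq C\sup_{|I|=h}\int_I\|e^{\tau\phi}(P+q)v\|\,ds+C\|qv\|_{L^1_sL^2_x},
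\]
where $I$ ranges over intervals and $C$ is independent of $\tau$ and $v$.
\end{lemma}

\begin{proof}
Let $\rho=(\beta\tau)^{1/2}$ and $d\mathfrak g(\eta)=(\pi\rho^2)^{-n/2}e^{-|\eta-\tau\nu|^2/\rho^2}d\eta$. Then $\int e^{2\eta\cdot x}d\mathfrak g=e^{2\tau\psi}$. So for compactly supported $f$,
\begin{equation}\label{eq:fock}
\|e^{\tau\psi}f\|^2=(2\pi)^{-n}\iint|\hat f(\xi+i\eta)|^2\,d\xi\,d\mathfrak g(\eta).
\end{equation}
Let $\mathcal N$ be the supremum on the left of the asserted estimate, and define
\[
[F]=\sup_{|I|=h}\Big(\int\|e^{\eta\cdot x-b\tau s^2}F\|^2_{L^1(I;L^2)}\,d\mathfrak g(\eta)\Big)^{1/2}.
\]
By Minkowski's inequality, $[F]\leq\sup_{|I|=h}\int_I\|e^{\tau\phi}F\|\,ds$. Given $s_0$, put $\mu=-2b\tau s_0$ and $\varpi(s)=e^{-b\tau s_0^2+\mu(s-s_0)}$. Then
\begin{equation}\label{eq:tangent}
1\leq\varpi(s)\,e^{b\tau s^2}=e^{b\tau(s-s_0)^2}\leq3\qquad\text{for }|s-s_0|\leq h .
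\end{equation}

\emph{Step 1.} We claim there is a $c_0=c_0(n)>0$ such that, for every $\mu\in\R$ and every $f$, the set
\[
Z=\{\zeta\in\C^n:|\re\lambda(\zeta)+\mu|<c_0\rho\}
\]
carries at most three quarters of the integral \eqref{eq:fock}. The argument is the one used for dominating sets of holomorphic functions; compare \cite{Lu81}.

Let $H(\zeta)=|\hat f(\zeta)|^2e^{-|\eta-\tau\nu|^2/\rho^2}$. For each $\zeta_0=\xi_0+i\eta_0$, the function $He^{|\eta-\eta_0|^2/\rho^2}$ is the squared modulus of an entire function. Hence $H(\zeta_0)\leq C\rho^{-2n}\int_{|\zeta-\zeta_0|<\rho}H$. By \eqref{eq:grad}, the gradient of $\re\lambda$ on $\R^{2n}$ has length at least $1/2$. So, by Lemma \ref{lem:level}, $Z$ meets each ball of radius $\rho$ in a set of measure at most $Cc_0\rho^{2n}$. Integrating over $\zeta_0\in Z$ gives $\int_ZH\leq Cc_0\int H$, and the claim follows.

\emph{Step 2.} Let $s_0$ be a point where $\mathcal N$ is attained. Put $\ell=\lambda+\mu$ and $V(\zeta,s)=\varpi(s)\widehat{v_z}(\zeta,s)$. By \eqref{eq:ode}, $\pa_sV=\ell V+\frac12\varpi\widehat{Pv}$. Integrate this from $s_0+h$ where $\re\ell>0$, and from $s_0-h$ where $\re\ell<0$. For $\zeta\notin Z$ we obtain
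\[
|V(\zeta,s_0)|\leq e^{-c_0\rho h}\sum_\pm|V(\zeta,s_0\pm h)|+\frac12\int_{s_0-h}^{s_0+h}\varpi\,|\widehat{Pv}|\,ds .
\]
Take the norm in \eqref{eq:fock}, and use Step 1, \eqref{eq:tangent} and Minkowski's inequality in $\xi$. This gives
\[
\tfrac12\mathcal N\leq6e^{-c_0\rho h}\mathcal N+3[Pv].
\]
Since $\rho h=(\beta/b)^{1/2}$, we can fix $b$ so small that
\begin{equation}\label{eq:step2}
\mathcal N\leq12\,[Pv].
\end{equation}

\emph{Step 3.} We estimate $[qv]$. Let $I$ be an interval of length $h\leq1$ with centre $s_0$. We may assume $|s_0|\leq2$. Choose a cutoff $\chi(s)$ equal to $1$ on $I$ and supported in $|s-s_0|<h$, with $|\chi'|\leq4/h$. If $|\eta-\tau\nu|\leq\tau|\nu_n|/2$ and $\tau$ is large, then \eqref{eq:adm} holds with $\Lambda=\Lambda(\nu)$. So \eqref{eq:rep} for $\chi v$ and Lemma \ref{lem:bil}(c) give
\[
\|e^{\eta\cdot x}\varpi\,qv\|_{L^1(I;L^2)}\leq Ch^{1/4}\|e^{\eta\cdot x}\varpi\,(\chi Pv+2\chi'v_z)\|_{L^1_sL^2_x}.
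\]
The $L^2(\mathfrak g)$ norm of the right hand side is at most $Ch^{1/4}([Pv]+\mathcal N)$. For the remaining $\eta$ we use $e^{\eta\cdot x}\leq e^{2|\eta|}$ and
\[
\int_{|\eta-\tau\nu|>\tau|\nu_n|/2}e^{4|\eta|}\,d\mathfrak g\leq Ce^{4\tau|\nu|-\tau\nu_n^2/(16\beta)}\leq C,
\]
which holds when $\beta$ is small. Together with \eqref{eq:step2}, this yields
\[
[qv]\leq Ch^{1/4}[Pv]+C\|qv\|_{L^1_sL^2_x}.
\]
For large $\tau$ it follows that $[Pv]\leq2[(P+q)v]+C\|qv\|_{L^1_sL^2_x}$. Now use \eqref{eq:step2}.
\end{proof}

\subsection{Far field estimates}

\begin{lemma}\label{lem:free}\leavevmode
\begin{enumerate}
\item[(a)] $\|\A(g\delta)\|^2_{\infty,+}=\frac12\|g\|^2$. If $F\in X^0$ is a function with compact support, then $\|\A F\|_{\infty,+}\leq\|F\|_{L^1_sL^2_x}$. For all $F\in X^0$ and $T<\infty$, $\|\A F\|_{T,+}\leq C\|F\|_{X^0}$.
\item[(b)] If $T>1$, or $T=1$ and $n$ is odd, then $\|p\|\leq C\sum_\pm\|L_{0,0}^\pm\,p\|_{T,\pm}$ for $p\in L^2(B)$. If $T>3$, one sign suffices.
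\item[(c)] If $T=1$ and $n$ is even, this estimate fails on real $p\in C_c^\infty(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For compactly supported $F$, the Fourier transform of $\A F$ in $\sigma$ is
\begin{equation}\label{eq:FT}
c_n(ik)^m\hat F(k(e-\theta),k),
\end{equation}
where $\hat F$ is the transform in $(x,s)$. The map $(k,\theta)\to k(e-\theta)$ is a bijection from $\{k\neq0,\ \theta\neq e\}$ onto $\{\xi_n\neq0\}$, with Jacobian $\frac12|k|^{2m}|\theta-e|^2$. So the identity is Plancherel's theorem. The second assertion follows by translation in $s$ and Minkowski's inequality. The third follows because $\A F$ on $\sigma<T-1$ depends only on $F$ on $s<T+1$.

(b) Let $g_\theta=\Rr(p\delta)(\cdot,\theta)$, which is supported in $[-2,2]$, and let $\check g_\theta(\sigma)=g_\theta(-\sigma)$. Then
\[
(L^+_{0,0}\,p)(\cdot,\theta)=-c_n\pa_\sigma^mg_\theta,\qquad (L^-_{0,0}\,p)(\cdot,-\theta)=-c_n\pa_\sigma^m\check g_\theta .
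\]
For odd $n$, $\pa_\sigma^m$ is an ordinary derivative, so (a) gives $\sum_\pm\|L^\pm_{0,0}\,p\|_{1,\pm}^2=\frac12\|p\|^2$.

Now let $T>1$ and $\chi\in C_c^\infty(-3,T-1)$. On $\sigma<T-1$, $g_\theta$ is the convolution of $\sigma_+^{m-1}/\Gamma(m)$ with $1_{\{\sigma<T-1\}}\pa_\sigma^mg_\theta$. A smooth truncation of this kernel has Fourier transform $O(\la k\ra^{-m})$. Hence
\[
\|\chi g_\theta\|_{H^m}\leq C\|\pa_\sigma^mg_\theta\|_{L^2(-\infty,T-1)},
\]
and likewise for $\check g_\theta$. Choose $\chi$ with $\chi(\sigma)+\chi(-\sigma)=1$ near $[-2,2]$, or with $\chi=1$ near $[-2,2]$ if $T>3$. This bounds $\|g_\theta\|_{H^m}$. Now square, integrate against $|\theta-e|^2d\theta$ and use (a).

(c) Let $n=2l$. Put $g=\chi(\sigma)\sigma^{l-1}\sgn\sigma$, where $\chi\in C_c^\infty(-\frac12,\frac12)$ is even and equal to $1$ near $0$. Let $g^\ep$ be the convolution of $g$ with an even mollifier supported in $[-\ep,\ep]$. It has parity $(-1)^l$. Define $\hat p_\ep(k\omega)=\widehat{g^\ep}(k)Y(\omega)$ for $\omega\in S$, where $Y=1$ for even $l$ and $Y=\omega_1$ for odd $l$. By the Paley--Wiener theorem, $p_\ep\in C_c^\infty(B)$ for small $\ep$. Its Radon transform is $g^\ep(r)Y(\omega)$, so it is real.

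For $p=p_\ep$, each $g_\theta$ and $\check g_\theta$ is a multiple of a dilate of $g^\ep$. By (a), it is therefore enough to show that
\[
\|\pa^mg^\ep\|_{L^2(-\infty,0)}\leq C,\qquad \|\pa^mg^\ep\|_{L^2(\R)}\to\infty\qquad\text{as }\ep\to0 .
\]
Here $m=(l-1)+\frac12$. The second statement holds because $\pa^{l-1}g$ has a jump, and so is not in $H^{1/2}$. For the first, write $\pa^{l-1}g$ as the sum of a function in $C_c^\infty$ and a bounded function supported in $\sigma\geq0$. After mollification, the second summand vanishes for $\sigma<-\ep$ and has derivative $O(\ep^{-1})$. So its causal half derivative vanishes for $\sigma<-\ep$ and is $O(\ep^{-1/2})$ on $(-\ep,0)$.
\end{proof}

\begin{lemma}\label{lem:compact}
Suppose $q_1^l,q_2^l\in\Q_M$ converge weakly to $q_1,q_2$, and $p^l$ converges weakly to $p$ in $L^2(B)$. Then $(L^\pm_{q_1^l,q_2^l}-L^\pm_{0,0})p^l\to(L^\pm_{q_1,q_2}-L^\pm_{0,0})p$ in the norm $\|\cdot\|_{T,\pm}$, for every finite $T\geq1$.
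\end{lemma}

\begin{proof}
Let $\chi(s)\in C_c^\infty$ equal $1$ on $[0,T+1]$, and put
\begin{equation}\label{eq:Fl}
F^l=\chi\,(\Psi^l+p^l\delta)=-\chi\,(p^lG\Phi_{q_2^l}+q_1^lG\Psi^l).
\end{equation}
Define $F$ in the same way from the limits. It is enough to show that $\A F^l\to\A F$ in $\|\cdot\|_{\infty,+}$. We use \eqref{eq:FT}, and treat bounded and large $k$ separately.

\emph{Bounded frequencies.} By the Neumann series, $\int e^{-iks}e^{-\kappa t}\Psi^l\,ds$ is a sum, convergent in $L^2$ uniformly in $l$ and $k$, of terms
\[
\pm f_jR_kf_{j-1}\cdots R_k(e^{-\kappa z}f_0),\qquad f_i\in\{q_1^l,\,p^l,\,q_2^l\}.
\]
Here $R_k$ is the multiplier $(|\xi-ke|^2+(\kappa+ik)^2)^{-1}$, which maps $L^2$ to $H^2$. All the partial products are bounded in $L^2(B)$ by \eqref{eq:G}. By Rellich's theorem, $R_k$ turns weak convergence into strong convergence on $B$. So, by induction on $j$, each term converges weakly to the corresponding term for $\Psi$.

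Hence $F^l\to F$ as distributions. The $F^l$ have a common compact support and are bounded in $L^1$. So $\hat F^l\to\hat F$ pointwise and boundedly, and \eqref{eq:FT} converges in $L^2([-R,R]\times S)$ for every $R$.

\emph{Large frequencies.} We show that the contribution of $|k|>R$ tends to zero as $R\to\infty$, uniformly in $l$. Replace $E$ by $\sum_{j\leq J}E_j$ in the two operators $G$ displayed in \eqref{eq:Fl}, and call the result $F^l_J$. By Lemmas \ref{lem:G}(b) and \ref{lem:free}(a), this changes $\A F^l$ by $O(2^{-J})$. So we may fix $J$ and consider $F_J^l$.

Let $1/r_0=1/2+1/(n+1)$ and $d_0=m/(n+1)<1/2$. The Stein--Tomas theorem \cite[Chapter IX]{St93}, after scaling, states that
\[
|k|^{2m}\int_S|\hat f(k\theta)|^2\,d\theta\leq C|k|^{2d_0}\|f\|^2_{L^{r_0}} .
\]
Since $r_0\leq2$, Minkowski's inequality bounds the contribution of $|k|>R$ by $CR^{d_0-d_1}\|F^l_J\|_{L^{r_0}_xH^{d_1}_s}$ for any $d_1>d_0$. By translation in $s$, it remains to find a $d_1\in(d_0,\frac12)$ with
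\begin{equation}\label{eq:gain}
\|fE_j(s)g\|_{L^{r_0}_xH^{d_1}_s}\leq C_j\|f\|_{H^{a_1}}\|g\|_{H^{a_2}},\qquad (a_1,a_2)=(0,a)\text{ or }(a,0).
\end{equation}

Let $u_N=E_j(s)g_N$. Interpolating between \eqref{eq:smoothing} and Lemma \ref{lem:bil}(a) gives
\[
\|u_N\|_{L^r_xL^2_s}\leq CN^{m(1-2/r)-1}\|g_N\|,\qquad 2\leq r\leq\infty .
\]
On $s>0$, differentiation in $s$ multiplies $\hat g_N$ by $\ell$, and $|\ell|\leq C_jN$ on the frequencies present. Extension by zero is bounded from $H^{d_1}(0,\infty)$ to $H^{d_1}(\R)$ for $d_1<1/2$. Hence
\[
\|u_N\|_{L^r_xH^{d_1}_s}\leq C_jN^{d_1+m(1-2/r)-1}\|g_N\| .
\]
For $f\in L^2$ take $r=n+1$. At $d_1=d_0$ the exponent is $\frac{n-3}{2}-d_0<a$. The case $(a,0)$ is different only if $n\geq4$. Then $f\in L^{2n/3}$ by Sobolev embedding, and we take $1/r=1/r_0-3/(2n)$. At $d_1=d_0$ the exponent is $\frac{n-3}{2n}-\frac{n-1}{2(n+1)}<0$. Both inequalities persist for $d_1$ slightly larger than $d_0$. H\"older's inequality and summation over $N$ now give \eqref{eq:gain}.
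\end{proof}

\subsection{Unique continuation with a rough potential}

The next lemma is a form of Tataru's theorem. Since $q$ may be unbounded, we show how to absorb it in his estimate. We use the variables $(x,t)$.

\begin{lemma}\label{lem:uc}
Let $q\in H^a$ and let $\Omega\subset\R^n$ be open. Suppose $W\in H^2_{loc}(\Omega\times\R)$ solves $(\Box+q)W=0$ and vanishes for $t<-1$. Define the first arrival time $\mathsf t(x)=\inf\{t:(x,t)\in\supp W\}\in[-1,\infty]$. If the segment from $x$ to $x'$ lies in $\Omega$, then $\mathsf t(x')\leq\mathsf t(x)+|x-x'|$.
\end{lemma}

\begin{proof}
We first show that if $W$ vanishes on one side of a smooth non-characteristic hypersurface near one of its points, then it vanishes near that point. Take the point to be the origin.

We use the following result of Tataru \cite{Ta95}; see also \cite[Theorem 3.4 and the proof of Theorem 3.1]{LL23}. There are $\ep,c,C>0$, a small ball about the origin, and a real quadratic polynomial $\phi(x,t)$ with these properties. First, $\phi(0)=0$, and $\phi<0$ at the other points of the ball which lie on the hypersurface or on the side where $W$ is not known to vanish. Second, for $v\in H^2$ supported in the ball and $\tau$ large,
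\begin{equation}\label{eq:tataru}
\tau^{1/2}\|V\|_{1,\tau}\leq C\big(\|Je^{\tau\phi}\Box v\|+\mathcal E\big).
\end{equation}
Here $\|f\|_{1,\tau}=\|\nabla_{x,t}f\|+\tau\|f\|$, and
\[
J=e^{\ep\pa_t^2/(2\tau)},\qquad V=Je^{\tau\phi}v,\qquad \mathcal E=e^{-c\tau}\|e^{\tau\phi}v\|_{1,\tau}.
\]

We need a bound for $\Delta V$. Put $v_1=e^{\tau\phi}v$. Then
\[
\Delta v_1=\pa_t^2v_1-e^{\tau\phi}\Box v+\sum_{|\gamma|\leq1}\tau^{2-|\gamma|}c_\gamma\,\pa^\gamma v_1,
\]
where the $c_\gamma$ are polynomials of degree at most two, with coefficients bounded in $\tau$. Also $Jt=(t+\ep\tau^{-1}\pa_t)J$. The kernel of $J$ is exponentially small for $|t|\geq1$, and its symbol is exponentially small at frequencies above $\tau$. So, for $g$ supported in $|t|\leq1$ and $i+j\leq2$,
\[
\|t^i(\tau^{-1}\pa_t)^jJg\|\leq C\|Jg\|+Ce^{-c'\tau}\|g\| .
\]
Applying $J$ to the formula for $\Delta v_1$, and decreasing $c$, we obtain
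\begin{equation}\label{eq:elliptic}
\|\Delta V\|\leq C\big(\|Je^{\tau\phi}\Box v\|+\tau\|V\|_{1,\tau}+\mathcal E\big).
\end{equation}

Suppose $v$ is supported in the ball of radius $r$. Let $\omega(r)$ be the $L^{\max(2,2n/3)}$ norm of $q$ on $|x|<r$, which tends to zero with $r$. Use Agmon's inequality if $n\leq3$ and Sobolev's inequality if $n\geq4$, followed by \eqref{eq:tataru} and \eqref{eq:elliptic}. This gives
\[
\|qV\|\leq C\omega(r)\|V\|_{L^2_tH^1_x}^{1/2}\|V\|_{L^2_tH^2_x}^{1/2}\leq C\omega(r)\big(\|Je^{\tau\phi}\Box v\|+\mathcal E\big).
\]
Since $q$ commutes with $J$, \eqref{eq:tataru} therefore holds with $\Box+q$ in place of $\Box$ when $r$ is small.

Take $r$ so small that also $\phi\leq c/2$ on the ball, and let $v=\chi W$, where $\chi$ is a cutoff in the ball equal to $1$ near the origin. Then $\phi$ has a negative upper bound on the support of $(\Box+q)v$. So $\|V\|\leq Ce^{-c_1\tau}$ for some $c_1>0$.

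We conclude as in \cite{Ta95}. If $\hat f\in C_c^\infty(\R^{n+1})$, then $\int e^{\tau(\phi+c_1)}vf$ is an entire function of $\tau$ of exponential type, bounded on the imaginary axis. For $\tau>0$ it equals $e^{c_1\tau}\int VJ^{-1}f$, so it is bounded on the positive axis too. By the Phragm\'en--Lindel\"of and Paley--Wiener theorems, the push forward of $vf$ by $\phi$ is supported in $(-\infty,-c_1]$. Such $f$ are dense in $L^2$, so $v=0$ on $\{\phi>-c_1\}$, which is a neighborhood of the origin.

We now prove the lemma. By subdividing the segment, we may assume that $|x-x'|\leq r/2$, where the closed ball of radius $r$ about $x'$ lies in $\Omega$. We may also assume $\mathsf t(x)<\infty$. Given $A>1$, choose a smooth $g$ on $[0,r)$ with $g'>1$, $g(\rho)=A\rho$ for $\rho\leq r/2$, and $g(\rho)\to\infty$ as $\rho\to r$. The function $t+g(|\cdot-x'|)$ attains a minimum on the part of $\supp W$ over the open ball. Its level surfaces are non-characteristic away from $x'$, so by the first part the minimum is attained over $x'$. Hence $\mathsf t(x')\leq\mathsf t(x)+A|x-x'|$. Now let $A\to1$.
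\end{proof}

\end{document}
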